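\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Br}{\operatorname{Br}}
\numberwithin{equation}{section}

\begin{document}

\title[Localized Euler characteristics and Brown's formula]{Localized Euler Characteristics and Brown's Lefschetz Formula for Discrete Groups}
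\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete Euler characteristic of a discrete group has one component for each conjugacy class. Brown proposed in 1982 that the component at an element of finite order is the Euler characteristic of its centralizer, and Chatterji and Mislin made this into a precise conjecture. We disprove the conjecture. It fails, by an arbitrary amount, for groups of type VF whose centralizers are finitely presented and of type FP over $\Q$. We also prove a corrected formula. For a group of type FP$_\infty$ with a finite dimensional classifying space for proper actions, the component at an element of $p$-power order is the mod $p$ Euler characteristic of the centralizer. It follows that Brown's formula holds for such a group if its centralizers are of type FP$_\infty$ over $\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

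The Lefschetz number of a periodic simplicial map $s$ of a finite complex $X$ is given by its fixed points:
\begin{equation}\label{eq:classical}
\Lef(s,X)=\chi(X^s).
\end{equation}
On a closed manifold this is the equivariant index theorem for the de Rham operator. Wang and Wang \cite{WW} extended that theorem to Dirac operators invariant under a proper co-compact action of an infinite discrete group $G$. In place of a character value they apply the localized trace
\begin{equation}\label{eq:loctrace}
\tau^{(g)}\Big(\sum_{h\in G}a_hh\Big)=\sum_{h\in(g)}a_h
\end{equation}
to the higher index, where $(g)$ is the conjugacy class of $g$. They show that the result is concentrated on the fixed set $X^g$ modulo the centralizer $Z_G(g)$.

Suppose now that $X$ is a model for $\uE G$, the classifying space for proper actions. Then both sides of the formula for the de Rham operator depend only on the group. The higher index becomes the class of a finite projective resolution of the trivial module $\Q$. Its localized traces $E(G)(g)$ are the components of the \emph{complete Euler characteristic} of $G$, and we write $e(G)=E(G)(1)$. For $s$ of finite order the fixed set $X^s$ is a model for $\uE Z_G(s)$, and the Lefschetz formula reads
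\begin{equation}\label{eq:Brown}
E(G)(s)=e(Z_G(s)).
\end{equation}
No co-compact action is needed to state \eqref{eq:Brown}. It is enough that $G$ and $Z_G(s)$ be of type FP over $\Q$. Brown \cite{Br1} conjectured that the formula holds under suitable finiteness assumptions. Chatterji and Mislin gave the conjecture the following precise form, using the $L^2$-Euler characteristic $\chi^{(2)}$, which agrees with $e$ on groups of type FP over $\Q$.

\begin{conjecture*}[{\cite[Conjecture 1]{CM}}]
Let $G$ be of type FP over $\C$, and assume that the centralizer of each element of finite order has finite $L^2$-Betti numbers. Then $E(G)(s)=\chi^{(2)}(Z_G(s))$ for all $s\in G$.
\end{conjecture*}

The following facts are known.
\begin{enumerate}
\item Brown \cite{Br1} proved \eqref{eq:Brown} in many cases, including all groups with a co-compact $\uE G$. He also studied virtually torsion-free groups, through their finite quotients and under integral finiteness assumptions. The conjecture is verified for a further class of groups in \cite{CM}.
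\item If $s$ has infinite order, then $\chi^{(2)}(Z_G(s))=0$ by \cite{CG}. The vanishing of $E(G)(s)$ is an instance of the Bass conjecture \cite{Bass}, which is proved in the recent preprint \cite{OAI}. So what remains of the conjecture concerns elements of finite order.
\item Even a group of type VF need not have a co-compact $\uE G$ \cite{LN}. In general there is no compact quotient on which to apply a fixed point theorem.
\end{enumerate}

We address three questions.
\begin{enumerate}
\item Is the conjecture true for elements of finite order?
\item If not, which invariant of the centralizer does $E(G)(s)$ compute?
\item Under which finiteness assumptions is \eqref{eq:Brown} valid?
\end{enumerate}

The answer to the first question is negative. Let $Q$ be any finite group, and let $\delta\colon Q\to\Z$ be any function with $\delta(1)=0$ that depends only on the conjugacy class of the subgroup $\langle s\rangle$. In Theorem~\ref{thm:counter} we construct a group $G=\pi\rtimes Q$, with $\pi$ of type F, in which centralizers of elements of finite order are finitely presented and of type FP over $\Q$, and
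\begin{equation}\label{eq:introdefect}
E(G)(s)-\chi^{(2)}(Z_G(s))=\frac{\delta(s)}{|Z_Q(s)|}\qquad(s\in Q).
\end{equation}
The same theorem gives a group of type VF containing an element $s$ of order $6$ with $Z_G(s)=\langle s\rangle$ and $E(G)(s)=0$. The conjectured value is $1/6$.

For the second question, let $G$ be of type FP$_\infty$ with a finite dimensional $\uE G$. This covers all groups of type VF, but $G$ need not be virtually torsion-free. Theorem~\ref{thm:padic} shows that if $s$ has $p$-power order, then
\begin{equation}\label{eq:intropadic}
E(G)(s)=e_p(Z_G(s)).
\end{equation}
No assumption on the centralizer is made. Here $e_p$ is a mod $p$ Euler characteristic (Definition~\ref{def:ep}), which for a group of type FL over $\F_p$ is the alternating sum of the mod $p$ Betti numbers.

For the third question, we iterate the argument over the primes dividing the order of $s$. Theorem~\ref{thm:Brown} proves \eqref{eq:Brown} for the same groups $G$, provided that the centralizers of the powers of $s$ are of type FP$_\infty$ over $\Z$. Our examples show that rational finiteness cannot replace integral finiteness, either for $G$, or for $Z_G(s)$, or for the centralizers of the other powers of $s$.

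The positive results follow the plan of \cite{WW}: write a localized trace as a sum over $Z_G(g)\backslash X$, and show that the terms away from the fixed set disappear in a limit. The short-time limit of the heat operator is replaced by the $p$-adic limit of the powers $T^{p^k}$ (Proposition~\ref{prop:localize}). This is an infinite-group version of the character formula for $p$-permutation modules \cite{Broue}, and the counting behind it goes back to the Frobenius arguments of \cite{Zal,Bass,Lin}.

The counterexamples use Bestvina--Brady groups \cite{BB} with a finite group action, as in \cite{LN}. The closest earlier construction is Leary's \cite{Le}, who applied them to equivariant mapping telescopes of the kind introduced by Conner and Floyd \cite{CF}. We modify it by giving the translation of the telescope a nonzero height. Formula \eqref{eq:Brown} for the resulting group is then equivalent to \eqref{eq:classical} for the telescope (Theorem~\ref{thm:defect}), and telescopes can violate \eqref{eq:classical}.

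Section~\ref{sec:review} recalls finiteness conditions and localized traces. Section~\ref{sec:local} proves the $p$-adic localization formula, and Section~\ref{sec:positive} derives the corrected Lefschetz formula from it. Section~\ref{sec:counter} constructs the counterexamples and is independent of the two preceding sections. Section~\ref{sec:appl} contains consequences and remarks.

\section{A Review of Finiteness Conditions and Localized Traces}\label{sec:review}

This section fixes the terminology, lists the main results that we quote, and extends the trace \eqref{eq:loctrace} to permutation modules.

\subsection{Finiteness conditions}
Let $R$ be a commutative ring. A group $G$ is of type FP$_\infty$ over $R$ if the trivial $RG$-module $R$ has a resolution by finitely generated projective modules. It is of type FP, respectively FL, over $R$ if there is a resolution of finite length by finitely generated projective, respectively free, modules. If no ring is named, it is $\Z$. A group is of type F if it has a finite classifying space, and of type VF if a subgroup of finite index is of type F.

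In a $G$-CW complex, an element that preserves a cell fixes it pointwise. The complex is co-compact if it has finitely many orbits of cells. It is a model for $\uE G$ if the stabilizers are finite and every finite subgroup has a contractible fixed set. Any two models are $G$-homotopy equivalent.

A directed system of abelian groups is \emph{essentially trivial} if each of its terms maps to zero in some later term. Such systems are closed under subsystems, quotients and extensions. A directed system of chain complexes is \emph{essentially acyclic} if its homology in each degree is essentially trivial.

We use the following results.
\begin{enumerate}
\item[(A)] A finitely presented group of type FL is of type F \cite[VIII.7]{Br2}.
\item[(B)] A group of type VF has a finite dimensional $\uE G$. More generally, so does each group of type FP$_\infty$ in Kropholler's class $\mathbf{H}\mathfrak F$ \cite{KM}.
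\item[(C)] In a group of type FP$_\infty$ and of finite rational cohomological dimension, the finite subgroups have bounded order \cite{Kr}.
\item[(D)] Let $G$ be of type FP$_\infty$ and let $X$ be a model for $\uE G$. As $Y$ runs through the co-compact subcomplexes of $X$, the system $\widetilde H_i(Y;\Z)$ is essentially trivial for each $i$ \cite[Theorem 2.2]{Br3}.
\item[(E)] For a flag complex $L$, let $A_L$ be the group with one generator $a_v$ for each vertex and one relation $[a_v,a_w]=1$ for each edge. If $L$ is finite and simply connected, then the kernel of the map $A_L\to\Z$, $a_v\mapsto1$, is finitely presented \cite{BB}.
\end{enumerate}

\subsection{Localized traces on permutation modules}
All $G$-sets below have finite stabilizers. We call a $G$-set \emph{cofinite} if it has finitely many orbits. An $RG$-map $T\colon R[S]\to R[S']$ has a matrix defined by $Tx=\sum_yT(y,x)y$, and $T(hy,hx)=T(y,x)$ for $h\in G$.

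\begin{definition}[\bf Localized trace]
Let $R\subset\Q$, let $S$ be cofinite, and let $g\in G$. Put $Z=Z_G(g)$. For an endomorphism $T$ of $R[S]$ define
\begin{equation}\label{eq:trace}
\tau^{(g)}(T)=\sum_{x\in Z\backslash S}\frac{T(gx,x)}{|Z_x|}.
\end{equation}
\end{definition}

When $S=G$ and $T$ is right multiplication by an element of $RG$, this is \eqref{eq:loctrace}.

\begin{lemma}\label{lem:trace}
The sum \eqref{eq:trace} is finite. If $S$ and $S'$ are cofinite, then $\tau^{(g)}(AB)=\tau^{(g)}(BA)$ for all $A\colon R[S']\to R[S]$ and $B\colon R[S]\to R[S']$.
\end{lemma}

\begin{proof}
The pairs $(y,x)$ with $T(y,x)\ne0$ form finitely many $G$-orbits. If $(gx,x)=h(y_0,x_0)$, then $h^{-1}gh$ lies in the finite set of elements carrying $x_0$ to $y_0$. This confines $h$ to finitely many cosets $Zh$, so the sum is finite. By the orbit--stabilizer theorem,
\[
\tau^{(g)}(AB)=\sum_{(x,y)\in Z\backslash(S\times S')}\frac{A(gx,y)B(y,x)}{|Z_{(x,y)}|}.
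\]
The substitution $x\mapsto g^{-1}x$ turns the numerator into $B(gy,x)A(x,y)$ and preserves the denominator. The result is $\tau^{(g)}(BA)$.
\end{proof}

Let $\cP(G,R)$ be the category of direct summands of the modules $R[S]$ with $S$ cofinite. Let $K_0(G,R)$ be its Grothendieck group with respect to direct sums. For $R\subset\Q$, Lemma~\ref{lem:trace} gives a homomorphism $\tau^{(g)}\colon K_0(G,R)\to\Q$ that sends the image of an idempotent $T$ to $\tau^{(g)}(T)$. The category $\cP(G,\Q)$ consists of the finitely generated projective $\Q G$-modules, and on it $\tau^{(g)}$ is the $g$-component of the Hattori--Stallings rank.

A complex of $RG$-modules is \emph{finitely dominated} if it is chain homotopy equivalent to a bounded complex $P_*$ in $\cP(G,R)$. Its class $\sum(-1)^i[P_i]\in K_0(G,R)$ does not depend on $P_*$.

\begin{definition}[\bf Complete Euler characteristic]
Let $G$ be of type FP over $\Q$, and let $P_*$ be a finite projective resolution of $\Q$. Put
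\[
E(G)(g)=\sum_i(-1)^i\tau^{(g)}[P_i],\qquad e(G)=E(G)(1).
\]
\end{definition}

Such a group is also of type FP over $\C$, with the same $E(G)$. Its $L^2$-Betti numbers are finite and $\chi^{(2)}(G)=e(G)$; see \cite{CM}.

We record two elementary formulas. First, let the finite group $Q$ be a retract of $G$, and let $\xi$ be a virtual $\Q Q$-module, identified with its character. Distinct conjugacy classes of $Q$ remain distinct in $G$, so
\begin{equation}\label{eq:induced}
\tau^{(s)}(\Q G\otimes_{\Q Q}\xi)=\frac{\xi(s)}{|Z_Q(s)|}\qquad(s\in Q).
\end{equation}
On this class $\tau^{(g)}$ vanishes if $g$ is not conjugate into $Q$.

Second, if $s$ is central in $G$ and has finite order $m$, then
\begin{equation}\label{eq:central}
E(G)(s)=e(G).
\end{equation}
Indeed, after multiplying $P_*$ by the central idempotent $\frac1m\sum_{i=1}^m s^i$ we may assume that $s$ acts trivially on $P_*$. For an idempotent $T$ defining $P_i$ we then have $\tau^{(s)}(T)=\tau^{(1)}(s^{-1}T)=\tau^{(1)}(T)$.

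\section{A $p$-adic Localization Formula}\label{sec:local}

In this section $p$ is a prime and $\Lambda=\Z_{(p)}$. We assume that the orders of all finite subgroups of $G$ divide a fixed integer $N$. We first define localized traces in characteristic $p$. We then show that a localized trace over $\Lambda$ can be computed from the fixed points of a $p$-element.

\subsection{The mod $p$ Euler characteristic}
For cofinite $S$ and $S'$, the $G$-maps $\Lambda[S]\to\Lambda[S']$ form a free $\Lambda$-module on the set $G\backslash(S'\times S)$. The same holds over $\Z/p^k$, so every map modulo $p^k$ lifts to $\Lambda$. By \eqref{eq:trace}, the trace $\tau^{(g)}$ of an endomorphism of $\Lambda[S]$ lies in $N^{-1}\Lambda$. A bar denotes reduction modulo $p$.

\begin{lemma}\label{lem:padictrace}
There is a homomorphism $\tau_p^{(g)}\colon K_0(G,\F_p)\to\Q_p$ such that
\[
\tau^{(g)}_p[\im\overline T]=\lim_{k\to\infty}\tau^{(g)}(T^{p^k})
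\]
for every endomorphism $T$ of $\Lambda[S]$ with $\overline T$ idempotent. On the reduction of a class in $K_0(G,\Lambda)$ it agrees with $\tau^{(g)}$.
\end{lemma}

\begin{proof}
From $T^2\equiv T$ modulo $p$ and the binomial theorem, we obtain by induction that $T^{2p^k}\equiv T^{p^k}$ modulo $p^{k+1}$. So $T^{p^k}$ is idempotent modulo $p^{k+1}$, and it lifts $\overline T$.

Let $T_1$ and $T_2$ be idempotent modulo $p^{k+1}$, and suppose that their images modulo $p$ are isomorphic. Maps lift and $p$ is nilpotent in $\Z/p^{k+1}$, so their images modulo $p^{k+1}$ are isomorphic too. Hence $T_1\equiv AB$ and $T_2\equiv BA$ modulo $p^{k+1}$ for some $A$ and $B$. By Lemma~\ref{lem:trace},
\[
\tau^{(g)}(T_1)-\tau^{(g)}(T_2)\in p^{k+1}N^{-1}\Lambda .
\]
This shows that the limit exists and depends only on the isomorphism class of $\im\overline T$. Additivity is clear. For the last assertion take $T$ idempotent.
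\end{proof}

\begin{definition}[\bf Mod $p$ Euler characteristic]\label{def:ep}
If $C_*(\uE G;\F_p)$ is finitely dominated, we put
\[
e_p(G)=\tau_p^{(1)}[C_*(\uE G;\F_p)]\in\Q_p .
\]
\end{definition}

\begin{remark}\label{rem:ep}
Restriction to a subgroup of finite index multiplies $\tau^{(1)}$ by the index. Suppose that $e_p(G)$ is defined and that $G$ has a torsion-free subgroup $\pi$ of finite index which is of type FL over $\F_p$. Then
\[
e_p(G)=\frac1{[G:\pi]}\sum_i(-1)^i\dim H_i(\pi;\F_p).
\]
\end{remark}

\subsection{Localization to the fixed points}
Let $u\in G$ have $p$-power order. For a $G$-map $T\colon\Lambda[S]\to\Lambda[S']$, let $T_u\colon\Lambda[S^u]\to\Lambda[S'^u]$ be the submatrix indexed by the fixed points of $u$. It is $Z_G(u)$-equivariant. If $S$ is a cofinite $G$-set, then $S^u$ is a cofinite $Z_G(u)$-set, because the $Z_G(u)$-orbits in $(G/H)^u$ correspond to the $H$-conjugacy classes in $H\cap(u)$.

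In an entry of a product $AB$ indexed by two fixed points, the non-fixed intermediate points contribute equal terms along $\langle u\rangle$-orbits of length divisible by $p$. Therefore $(AB)_u\equiv A_uB_u$ modulo $p$. Thus $T\mapsto\overline{T_u}$ is an additive functor on permutation modules, cofinite or not, and it extends to their direct summands. This is the \emph{Brauer construction} $\Br_u$. It preserves chain homotopy equivalences and sends $\cP(G,\Lambda)$ to $\cP(Z_G(u),\F_p)$. For a $G$-CW complex $X$ with finite stabilizers,
\begin{equation}\label{eq:Brchains}
\Br_uC_*(X;\Lambda)=C_*(X^u;\F_p).
\end{equation}

\begin{proposition}\label{prop:localize}
Let $g\in G$ have finite order and let $u\in\langle g\rangle$ be its $p$-part. Let $S$ be cofinite and let $T$ be an endomorphism of $\Lambda[S]$. Then for $q=p^k$,
\begin{equation}\label{eq:congruence}
\tau^{(g)}(T^q)-\tau^{(g)}\big((T_u)^q\big)\in qN^{-2}\Lambda,
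\end{equation}
where the second trace is taken over the group $Z_G(u)$. Consequently
\[
\tau^{(g)}(\alpha)=\tau_p^{(g)}(\Br_u\alpha)\qquad\text{for all }\alpha\in K_0(G,\Lambda).
\]
\end{proposition}

\begin{proof}
Put $Z=Z_G(g)$. This is also the centralizer of $g$ in $Z_G(u)$. Let $\Omega$ be the set of sequences $\omega=(x_i)_{i\in\Z}$ in $S$ with $x_{i+q}=gx_i$, and set
\[
w(\omega)=\prod_{i=0}^{q-1}T(x_{i+1},x_i).
\]
The group $Z$ acts diagonally on $\Omega$. Expanding the matrix product in \eqref{eq:trace} gives the finite sum
\[
\tau^{(g)}(T^q)=\sum_{\omega\in Z\backslash\Omega}\frac{w(\omega)}{|Z_\omega|}.
\]
The terms with $u\omega=\omega$ add up to $\tau^{(g)}((T_u)^q)$. We estimate the remaining terms.

The shift $\rho(x_i)=(x_{i+1})$ commutes with $Z$. It preserves $w(\omega)$, the stabilizer $Z_\omega$, and the condition $u\omega\neq\omega$. Since $\rho^q\omega=g\omega$, each orbit of $\rho$ on $Z\backslash\Omega$ has length $q/p^j$ for some $j$.

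Consider such an orbit, represented by $\omega$ with $u\omega\ne\omega$. Choose $z\in Z$ with $\rho^{q/p^j}\omega=z\omega$. Then $z^{p^j}\omega=g\omega$. As $z$ commutes with $g$, we get $z^{np^j}\omega=g^n\omega$ for all $n$. In particular a positive power of $z$ lies in the finite group $Z_\omega$, so $z$ has finite order. Let $a=|\langle z\rangle\omega|$. Then $a$ divides $N$, and
\[
|\langle g\rangle\omega|=\frac{a}{\gcd(a,p^j)}.
\]
The left side is divisible by $p$, because $u$ does not fix $\omega$. Hence $p^j$ divides $a$, and so it divides $N$. The contribution of the $\rho$-orbit is
\[
\frac{q\,w(\omega)}{p^j\,|Z_\omega|}\in qN^{-2}\Lambda .
\]
This proves \eqref{eq:congruence}.

For the last assertion let $T$ be idempotent. Then $T^q=T$ and $\overline{T_u}$ is idempotent. Let $k\to\infty$ and apply Lemma~\ref{lem:padictrace} to the group $Z_G(u)$.
\end{proof}

\section{The Lefschetz Formula for Groups of Type FP$_\infty$}\label{sec:positive}

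To use Proposition~\ref{prop:localize} we must lift the Euler class of $G$ from $K_0(G,\Q)$ to $K_0(G,\Lambda)$. We do this by Smith theory, which takes the place of co-compactness. Related finiteness properties of resolutions by permutation modules are studied in \cite{LN2}.

\subsection{Smith theory for directed systems}

\begin{lemma}\label{lem:Smith}
Let $P$ be a finite $p$-group. Let $(V_\alpha,W_\alpha)$ be a directed system of $P$-CW pairs of dimension at most $d$, with equivariant cellular maps. Let $R$ be $\F_p$ or $\Lambda$. If the system $C=C_*(V_\alpha,W_\alpha;R)$ is essentially acyclic, then so is the system $C^P$ of invariant chains.
\end{lemma}

\begin{proof}
First let $R=\F_p$. We use induction on $|P|$. Choose a normal subgroup $U=\langle u\rangle$ of order $p$, and put $F=C_*(V^U_\alpha,W^U_\alpha;\F_p)$. Let $\rho$ and $\rho'$ be the elements $1-u$ and $\nu=(1-u)^{p-1}=\sum_{i=0}^{p-1} u^i$, in either order. The Smith sequences
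\[
0\longrightarrow\rho'C\oplus F\longrightarrow C\overset{\rho}{\longrightarrow}\rho C\longrightarrow0
\]
are natural in $\alpha$. They give exact sequences
\[
H_{i+1}(\rho C)\longrightarrow H_i(\rho'C)\oplus H_i(F)\longrightarrow H_i(C).
\]
Descending induction on $i$, starting from $i=d$, shows that $\rho C$, $\rho'C$ and $F$ are essentially acyclic.

Now $C^U=\nu C\oplus F$ as systems of complexes of $P/U$-modules. The norm $\nu$ identifies $C_*(V_\alpha/U,\,W_\alpha/U\cup V_\alpha^U;\F_p)$ with $\nu C$. So both summands come from systems of $P/U$-CW pairs, and the induction hypothesis applies to each of them.

Next let $R=\Lambda$. The system $C/p$ is essentially acyclic. Also $C^P/p=(C/p)^P$, since both have the orbit sums as a basis. By the first case, the cokernel of multiplication by $p$ on $H_i(C^P)$ is essentially trivial. The same is then true of multiplication by $|P|$. But multiplication by $|P|$ factors through $H_i(C)$, by the transfer. Hence $H_i(C^P)$ is essentially trivial.
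\end{proof}

\begin{proposition}\label{prop:dominate}
Let $G$ be of type FP$_\infty$, and let $X$ be a finite dimensional model for $\uE G$. Then $C_*(X;\Lambda)$ is finitely dominated. The group $G$ is of type FP over $\Q$, and
\[
E(G)(g)=\tau^{(g)}[C_*(X;\Lambda)]\qquad(g\in G).
\]
\end{proposition}

\begin{proof}
All chains have coefficients in $\Lambda$, and $\widetilde C$ denotes the augmented complex. For a finite subgroup $H$, the space $X$ is $H$-equivariantly contractible. So $\widetilde C(X)^H$ is acyclic, and for every $G$-subcomplex $Y$,
\begin{equation}\label{eq:shift}
H_i(\widetilde C(Y)^H)\cong H_{i+1}(C(X,Y)^H).
\end{equation}
We first prove the following claim.

\smallskip
\emph{Each co-compact $Y\subset X$ lies in a co-compact $Y'$ such that, for every finite subgroup $H$, every $H$-invariant cycle of $\widetilde C(Y)$ bounds an $H$-invariant chain of $\widetilde C(Y')$.}
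\smallskip

By (C), the finite subgroups of $G$ fall into finitely many isomorphism types. Fix a finite $p$-group $P$. Take one copy of the pair $(X,Y)$ for each embedding $P\to G$, with $P$ acting through that embedding, and form the disjoint union. As $Y$ varies, this is an essentially acyclic system by (D). Lemma~\ref{lem:Smith} and \eqref{eq:shift} then provide one $Y'$ that works for all subgroups isomorphic to $P$. So one $Y'$ works for all finite $p$-subgroups. For general $H$, average a filling over the cosets of a Sylow $p$-subgroup, whose index is invertible in $\Lambda$. This proves the claim.

We now construct an augmentation-preserving $G$-chain map $r$ from $C(X)$ to the chains of a co-compact subcomplex. In degree $-1$ it is the identity. Suppose that $r$ is defined below degree $j$ with values in $\widetilde C(Y)$. Take a representative $\sigma$ of each orbit of $j$-cells. Then $r(\partial\sigma)$ is a $G_\sigma$-invariant cycle, and we let $r(\sigma)$ be a $G_\sigma$-invariant chain in $Y'$ bounding it. Extend $r$ equivariantly.

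Since $X$ is finite dimensional, we end with $r\colon C(X)\to C(Y)$ for a single co-compact $Y$. Let $i\colon C(Y)\to C(X)$ be the inclusion. The same induction, now using the acyclicity of each $\widetilde C(X)^H$, gives a $G$-chain homotopy $ir\simeq\mathrm{id}$.

Thus $C(X)$ is a homotopy retract of a bounded complex in $\cP(G,\Lambda)$. The bounded homotopy category of an idempotent complete additive category is idempotent complete \cite[Theorem 2.8]{BS}. Therefore $C(X)$ is finitely dominated. Tensoring with $\Q$ gives the remaining assertions.
\end{proof}

\subsection{The fixed point formulae}

\begin{theorem}\label{thm:padic}
Let $G$ be of type FP$_\infty$ with a finite dimensional $\uE G$. Let $s\in G$ have finite order, let $p$ be a prime, and let $u$ be the $p$-part of $s$. Then $C_*(\uE Z_G(u);\F_p)$ is finitely dominated, and
\begin{equation}\label{eq:main}
E(G)(s)=\tau_p^{(s)}[C_*(\uE Z_G(u);\F_p)].
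\end{equation}
In particular:
\begin{enumerate}
\item If $s$ has $p$-power order, then $E(G)(s)=e_p(Z_G(s))$.
\item If $Z_G(u)$ is of type FP$_\infty$, then $E(G)(s)=E(Z_G(u))(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (C), the results of Section~\ref{sec:local} apply to $G$ and to its subgroups. Let $X$ be a finite dimensional model for $\uE G$. For a finite subgroup $H$ of $Z_G(u)$, the group $\langle H,u\rangle$ is finite. So $X^u$ is a finite dimensional model for $\uE Z_G(u)$.

By Proposition~\ref{prop:dominate}, $C_*(X;\Lambda)$ is homotopy equivalent to a bounded complex $P_*$ in $\cP(G,\Lambda)$. By \eqref{eq:Brchains}, $C_*(X^u;\F_p)$ is homotopy equivalent to $\Br_uP_*$. Proposition~\ref{prop:localize} now gives \eqref{eq:main}.

In case (1) we have $s=u$. The modules $\Br_uP_i$ are summands of permutation modules $\F_p[S^u]$, and $u$ acts trivially on $S^u$. On such modules $\tau_p^{(u)}=\tau_p^{(1)}$, by \eqref{eq:trace}.

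In case (2), Proposition~\ref{prop:dominate} applies to $Z_G(u)$. The class in \eqref{eq:main} is then the reduction of $[C_*(X^u;\Lambda)]$. By Lemma~\ref{lem:padictrace}, the right side of \eqref{eq:main} equals $E(Z_G(u))(s)$.
\end{proof}

\begin{theorem}\label{thm:Brown}
Let $G$ be of type FP$_\infty$ with a finite dimensional $\uE G$, and let $s\in G$ have finite order. If $Z_G(s^i)$ is of type FP$_\infty$ for every $i$, then
\[
E(G)(s)=e(Z_G(s))=\chi^{(2)}(Z_G(s)).
\]
If $s$ has prime power order, it suffices that $Z_G(s)$ be of type FP$_\infty$.
\end{theorem}

\begin{proof}
Write $s=u_1\cdots u_n$ as the product of its primary parts. Put $G_0=G$ and $G_j=Z_G(u_1\cdots u_j)$. Then $G_j=Z_{G_{j-1}}(u_j)$ and $G_n=Z_G(s)$. Each $G_j$ is of type FP$_\infty$ and acts on $\uE G$, so it has a finite dimensional model. Theorem~\ref{thm:padic}(2) gives $E(G_{j-1})(s)=E(G_j)(s)$ for all $j$. Finally $s$ is central in $G_n$, and \eqref{eq:central} applies. When $n=1$, only the groups $G$ and $Z_G(s)$ occur.
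\end{proof}

\section{Counterexamples from Mapping Telescopes}\label{sec:counter}

We attach a group to each equivariant self-map of a finite complex, and compute both sides of \eqref{eq:Brown} for it. Suitable self-maps then give the counterexamples.

\subsection{The group of a telescope}
Let $Q$ be a finite group, let $K$ be a finite $Q$-CW complex, and let $f\colon K\to K$ be a $Q$-map. Let $L$ be the bi-infinite mapping telescope of $f$, and let $t$ be its translation.

By equivariant simplicial approximation and barycentric subdivision, we may take $L$ to be a flag complex with a simplicial action of $Q\times\langle t\rangle$, in which an element preserving a simplex fixes it pointwise. We may also arrange that $L=\bigcup_it^iL_0$, with the following properties.
\begin{itemize}
\item $L_0$ is a finite full $Q$-subcomplex triangulating the mapping cylinder.
\item Its two ends are disjoint full subcomplexes $K'$ and $tK'$, where $K'$ is $Q$-homotopy equivalent to $K$.
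\item $L_0\cap tL_0=tK'$, and $L_0\cap t^iL_0=\emptyset$ for $|i|\geq2$.
\end{itemize}
The stabilizer of a simplex is finite, so it lies in $Q$. For $s\in Q$, the full subcomplex $L^s$ is the telescope of $f|_{K^s}$. For any coefficients,
\begin{equation}\label{eq:colim}
H_*(L^s)=\varinjlim\,\big(H_*(K^s),f_*\big).
\end{equation}
Over a field this is finite dimensional. So the numbers $\chi(L^s)$ and $\Lef(s,L)$, taken with rational coefficients, are defined.

\begin{definition}[\bf The group of a telescope]
Let $\widehat G=A_L\rtimes(Q\times\langle t\rangle)$. Define $\phi\colon\widehat G\to\Z$ by
\[
\phi(a_v)=1,\qquad\phi(t)=1,\qquad\phi(Q)=0 .
\]
Put $G(L,Q)=\ker\phi$ and $\pi(L)=G(L,1)$.
\end{definition}

Write $G=G(L,Q)$. The group $\pi(L)$ is torsion-free, $G=\pi(L)\rtimes Q$, and $\widehat G=G\rtimes\langle t\rangle$. If $L$ is empty, then $G=Q$.

Let $X$ be the universal cover of the Salvetti complex of $A_L$, as in \cite{BB,Le}. It is a finite dimensional CAT(0) cube complex with vertex set $A_L$. It has a $(k+1)$-cube $(a,\sigma)$ for each $a\in A_L$ and each $k$-simplex $\sigma$ of $L$, and $a$ is the unique vertex of this cube at which $\phi$ is minimal. The group $\widehat G$ acts on $X$, with vertex set $\widehat G/(Q\times\langle t\rangle)=G/Q$. An element that preserves a cube fixes its lowest vertex, and hence fixes the cube pointwise. Thus $X$ is a model for $\uE G$.

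\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item Every finite subgroup of $G$ is conjugate into $Q$.
\item For $s\in Q$ we have $Z_G(s)=G(L^s,Z_Q(s))$.
\item If $K$ is simply connected, then $G$ is finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite subgroup fixes a point of the CAT(0) space $X$, and therefore it fixes a vertex.

(2) An element $aqt^j$, with $a\in A_L$ and $q\in Q$, commutes with $s$ if and only if $s(a)=a$ and $q\in Z_Q(s)$. The fixed set $X^s$ is a connected subcomplex containing the vertex $1$, and its edges are labelled by vertices of $L^s$. So the fixed subgroup of $s$ in $A_L$ is $A_{L^s}$.

(3) Comparing presentations shows that $A_L\rtimes\langle t\rangle$ is the HNN extension of $A_{L_0}$ in which $t$ conjugates $A_{K'}$ to $A_{tK'}$. The map $\phi$ is surjective on $A_{K'}$. So $\pi(L)$ acts transitively on the vertices and on the edges of the Bass--Serre tree. It is therefore an HNN extension of $\ker(\phi|A_{L_0})$ along $\ker(\phi|A_{K'})$. Both groups are finitely presented by (E).
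\end{proof}

\subsection{Calculation of the localized Euler characteristics}
Let $L_{(k)}$ be the set of $k$-simplices of $L$, and put
\[
n(L)=\sum_{k\geq0}(-1)^k(k+1)\,\big|L_{(k)}/\langle t\rangle\big|.
\]

\begin{proposition}\label{prop:euler}
\begin{enumerate}
\item Let $R$ be a field, or let $R=\Z$ and assume that $L$ is contractible. Then $\pi(L)$ is of type FL over $R$, with Euler characteristic $1-\chi(L;R)+n(L)$.
\item The group $G$ is of type FP over $\Q$. The number $E(G)(g)$ vanishes if $g$ has infinite order, and
\begin{equation}\label{eq:EG}
E(G)(s)=\frac{1-\Lef(s,L)+n(L^s)}{|Z_Q(s)|}\qquad(s\in Q).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We use coefficients in $R$. We have $C_0(X)=R[G/Q]$, and for $k\geq0$
\[
C_{k+1}(X)=R\widehat G\otimes_{R[Q\times\langle t\rangle]}C_k(L).
\]
For $\sigma=[v_0,\dots,v_k]$ with $k\geq1$, the boundary is
\[
\partial(h\otimes\sigma)=\sum_{j}(-1)^jh(a_{v_j}-1)\otimes[v_0,\dots,\widehat{v_j},\dots,v_k].
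\]
Let $D_*=C_{*+1}(X,X^{0})$, where $X^0$ is the vertex set. The generators $a_v$ with $v\in\sigma$ commute, so we can put $\theta_\sigma=\prod_{v\in\sigma}(a_v-1)$. For $c\in Q\times\langle t\rangle$ we have $c\theta_\sigma c^{-1}=\theta_{c\sigma}$. Hence $\Psi(h\otimes\sigma)=h\theta_\sigma\otimes\sigma$ is well defined. By the boundary formula, it is a chain map
\[
\Psi\colon D_*\longrightarrow R\widehat G\otimes_{R[Q\times\langle t\rangle]}C_*(L)=RG\otimes_{RQ}C_*(L),
\]
where the target carries the simplicial differential of $L$.

On the summand $R[\widehat G/Q_\sigma]$ belonging to the orbit of a $k$-simplex $\sigma$, the map $\Psi$ is right multiplication by $\theta_\sigma$. Grade this module by $\phi$. The piece of degree $j$ is generated by $t^j$, and is isomorphic to $R[G/Q_\sigma]$.

The lowest term of $\theta_\sigma$ is $\pm1$, in degree $0$. Its highest term is the group element $a_{v_0}\cdots a_{v_k}$, in degree $k+1$. Division with remainder shows that $\Psi$ is injective, and that the pieces of degrees $0,\dots,k$ form a complement to its image. We obtain an exact sequence of complexes of $RG$-modules
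\begin{equation}\label{eq:ses}
0\longrightarrow D_*\longrightarrow RG\otimes_{RQ}C_*(L)\longrightarrow F_*\longrightarrow0,
\end{equation}
in which $F_k$ is the sum of $k+1$ copies of $RG\otimes_{RQ}R[L_{(k)}/\langle t\rangle]$.

For (1), take $Q=1$. All modules in \eqref{eq:ses} are free and $F_*$ is finite. By hypothesis, $C_*(L)$ is homotopy equivalent to a finite free $R$-complex. So $D_*$ is equivalent to a finite free complex, with Euler characteristic $\chi(L;R)-n(L)$. The resolution $C_*(X)$ is an extension of the shift of $D_*$ by $C_0(X)$, and (1) follows.

For (2), take $R=\Q$. All modules in \eqref{eq:ses} are now projective, and $C_*(L)$ is equivalent over $\Q Q$ to its finite dimensional homology. The same argument shows that $C_*(X)$ is finitely dominated. Its class is induced from the virtual $\Q Q$-module
\[
[\Q]-\sum_k(-1)^k[H_k(L;\Q)]+\sum_k(-1)^k(k+1)\big[\Q[L_{(k)}/\langle t\rangle]\big].
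\]
If $s\sigma=t^j\sigma$, then $j=0$, since stabilizers of simplices lie in $Q$. So the last sum has character $n(L^s)$ at $s$. Now apply \eqref{eq:induced} and the sentence following it.
\end{proof}

\begin{theorem}\label{thm:defect}
The group $G=G(L,Q)$ and the centralizers of its elements of finite order are of type FP over $\Q$. For $s\in Q$,
\begin{equation}\label{eq:defect}
E(G)(s)-\chi^{(2)}(Z_G(s))=\frac{\chi(L^s)-\Lef(s,L)}{|Z_Q(s)|}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:structure}, each such centralizer is conjugate to a group $G(L^s,Z_Q(s))$. Apply Proposition~\ref{prop:euler}(2) to this group at the identity element. It is of type FP over $\Q$, and
\[
\chi^{(2)}(Z_G(s))=e(Z_G(s))=\frac{1-\chi(L^s)+n(L^s)}{|Z_Q(s)|}.
\]
Subtract this from \eqref{eq:EG}.
\end{proof}

\subsection{Failure of the conjecture}

\begin{theorem}\label{thm:counter}
In each of the following cases there is a group $G=\pi\rtimes Q$ with the stated properties. In every case $\pi$ is torsion-free, $\uE G$ has a finite dimensional model, and $G$ and the centralizers of all its elements of finite order are finitely presented and of type FP over $\Q$.
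\begin{enumerate}
\item Let $Q$ be finite. Let $\delta\colon Q\to\Z$ satisfy $\delta(1)=0$ and depend only on the conjugacy class of $\langle s\rangle$. Then $\pi$ is of type F, and for all $s\in Q$
\[
E(G)(s)-\chi^{(2)}(Z_G(s))=\delta(s)/|Z_Q(s)|.
\]
\item Let $Q$ be finite and let $\xi$ be a virtual $\Q Q$-module. Then for all $s\in Q\setminus\{1\}$
\[
Z_G(s)=Z_Q(s),\qquad E(G)(s)=\xi(s)/|Z_Q(s)|.
\]
\item Let $Q=\langle s\rangle$ be cyclic of order $m>1$, where $m$ is not a prime power. Then $\pi$ is of type F, $Z_G(s)=Q$ and $E(G)(s)=0$.
\end{enumerate}
In particular, \cite[Conjecture 1]{CM} is false.
\end{theorem}

\begin{proof}
We take $G=G(L,Q)$ for a suitable pair $(K,f)$. In all cases $K$ will be simply connected, and each $K^s$ will be simply connected or empty. The common assertions then follow from Lemma~\ref{lem:structure} and Theorem~\ref{thm:defect}.

In cases (1) and (3) the map $f$ will be null-homotopic as a non-equivariant map. Then $L$ is contractible, and $\pi$ is of type F by Proposition~\ref{prop:euler}(1) and (A).

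(1) Each element of the Burnside ring of $Q$ is represented by a pointed $Q$-map $S^V\to S^V$, where $V$ is a nonzero sum of copies of $\C Q$. The degree of this map on $S^{V^H}$ is the mark of the element at $H$. The mark homomorphism has finite cokernel. For these facts see \cite[II.8 and IV.2]{tD}.

So for each nontrivial cyclic subgroup $J$ there is a pointed $Q$-map $f_J\colon S^V\to S^V$ whose degree on $S^{V^H}$ is nonzero exactly when $H$ is conjugate to $J$. All the spheres $S^{V^H}$ have positive even dimension.

Let $J$ run through the conjugacy classes of nontrivial cyclic subgroups, and let $\delta_J$ be the value of $\delta$ on a generator of $J$. If $\delta_J\geq0$, take $\delta_J$ copies of $(S^V,f_J)$. Otherwise take $|\delta_J|$ copies of its suspension. Let $(K,f)$ be the wedge of all these pairs.

Each $f_J$ has degree $0$, so $f$ is null-homotopic and $\Lef(s,L)=1$. By \eqref{eq:colim}, a wedge summand contributes to the reduced rational homology of $L^s$ exactly when its $J$ is conjugate to $\langle s\rangle$. Hence $\chi(L^s)=1+\delta(s)$, and \eqref{eq:defect} gives the assertion.

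(2) Write $[\Q]-\xi=[V_2]-[V_3]$, where $V_i$ is the image of an idempotent matrix $T_i$ of size $r$ over $\Q Q$. Choose a positive integer $c$ such that both matrices $cT_i$ have entries in $\Z Q$.

Let $B$ be the universal cover of a finite presentation complex of $Q$. Form $K$ by wedging onto $B$, along an orbit of vertices, $r$ free orbits of $2$-spheres and $r$ free orbits of $3$-spheres. Since $K$ is simply connected and the action is free, there is a $Q$-map $f$ that is the identity on $B$ and acts on the homology classes of the new $i$-spheres by $cT_i$.

By \eqref{eq:colim}, $H_*(L;\Q)$ is the sum of $H_*(B;\Q)$, of $V_2$ in degree $2$, and of $V_3$ in degree $3$. For $s\neq1$ we have $\Lef(s,B)=0$, so $\Lef(s,L)=1-\xi(s)$. Moreover $L^s=\emptyset$. The assertion follows from Lemma~\ref{lem:structure}(2) and \eqref{eq:EG}.

(3) We use the construction of Conner and Floyd \cite{CF}. Write $m=ab$ with $a,b>1$ coprime. Let $K$ be the unit sphere in $\C^2\oplus\C^2$, where $s$ acts on the two summands by primitive roots of unity of orders $a$ and $b$. Then $K^s=\emptyset$, and each $K^{s^i}$ is $S^7$, $S^3$ or empty.

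Choose positive integers $j$ and $l$ with $j\equiv1$, $l\equiv0$ modulo $a$, and $j\equiv0$, $l\equiv1$ modulo $b$. After normalization, the map
\[
(z_1,z_2,z_3,z_4)\longmapsto(z_1^j,z_2,z_3^l,z_4)
\]
is a $Q$-map of $K$ whose degree $jl$ is divisible by $m$. The action preserves orientation and has a free orbit. Altering the map equivariantly on small discs around that orbit changes its degree by any multiple of $m$. So there is a $Q$-map $f$ of degree $0$.

Now $L$ is contractible and $L^s=\emptyset$. Hence $Z_G(s)=Q$, and \eqref{eq:EG} gives $E(G)(s)=0$.
\end{proof}

\section{Applications and Further Remarks}\label{sec:appl}

\subsection{Elements with finite centralizer}
The two halves of the paper together decide when Brown's formula can fail at an isolated fixed point.

\begin{corollary}
Let $m\geq2$. The equality $E(G)(s)=1/|Z_G(s)|$ holds for every group $G$ of type VF and every $s\in G$ of order $m$ with finite centralizer if and only if $m$ is a prime power.
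\end{corollary}

\begin{proof}
If $m$ is a prime power, use (B) and the last sentence of Theorem~\ref{thm:Brown}. Otherwise use Theorem~\ref{thm:counter}(3).
\end{proof}

\begin{remark}
None of the FP$_\infty$ hypotheses of Theorem~\ref{thm:Brown} can be weakened to type FP over $\Q$. For $G$ itself, use Theorem~\ref{thm:counter}(2) with $Q$ of prime order and $\xi=0$. For $Z_G(s)$, use part (1) with $Q$ of prime order. For the other powers of $s$, use part (3).
\end{remark}

\subsection{The sum over conjugacy classes}
The sum of all the localized traces is the augmentation. For $G$ of type FP over $\Q$ this gives
\[
\sum_i(-1)^i\dim H_i(G;\Q)=\sum_{(g)}E(G)(g),
\]
which is the analogue of the decomposition of the orbifold index in \cite{WW}. The conjecture would turn the right side into $\sum_{(g)}\chi^{(2)}(Z_G(g))$; see \cite{CM}. This consequence fails too. For the groups of Theorem~\ref{thm:counter}(1), the two sums differ by $\frac1{|Q|}\sum_{s\in Q}\delta(s)$.

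On the other hand, suppose that $G$ has a finite dimensional $\uE G$ and that the centralizers of all elements of finite order, including $G$ itself, are of type FP$_\infty$. Then Theorem~\ref{thm:Brown}, together with the vanishing theorem of \cite{OAI} for elements of infinite order, proves the whole conjecture for $G$. This is the only place where we rely on \cite{OAI}.

\subsection{Dependence of the Euler characteristic on the field}
For a group of type VF and an element $s$ of $p$-power order, Theorem~\ref{thm:padic} shows that the error in \eqref{eq:Brown} is exactly $e_p(Z_G(s))-e(Z_G(s))$, whenever $e(Z_G(s))$ is defined. Euler characteristics in different characteristics are in fact independent of one another.

\begin{corollary}
Let $(d_p)$ be a finitely supported family of integers indexed by the primes. There is a finitely presented torsion-free group $\pi$, of type FL over every field, such that $\chi(\pi;\F_p)-\chi(\pi;\Q)=d_p$ for all $p$.
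\end{corollary}

\begin{proof}
For each $p$ take $|d_p|$ spheres, of dimension $2$ if $d_p>0$ and of dimension $3$ if $d_p<0$, each with a pointed self-map of degree $p$. Let $(K,f)$ be their wedge. By \eqref{eq:colim}, $\chi(L;\Q)-\chi(L;\F_p)=d_p$. Take $\pi=\pi(L)$, and apply Lemma~\ref{lem:structure}(3) and Proposition~\ref{prop:euler}(1).
\end{proof}

\begin{remark}
As a small example, let $s$ be the reflection of $K=S^3$ in its equator. Send each hemisphere, as a cellular chain, to the sum of the two hemispheres, oriented so that both have the equator as boundary. This gives an equivariant map of degree $0$ that has degree $2$ on the equator. The telescope $L$ is contractible, while $H_2(L^s;\Z)=\Z[1/2]$. The group $G=G(L,\langle s\rangle)$ is of type VF, and
\[
E(G)(s)=e_2(Z_G(s))=\tfrac12\,n(L^s),\qquad\chi^{(2)}(Z_G(s))=\tfrac12\,\big(n(L^s)-1\big).
\]
Here \eqref{eq:EG} computes $E(G)(s)$, while Remark~\ref{rem:ep} and Proposition~\ref{prop:euler}(1) compute $e_2(Z_G(s))$. The two values agree, as Theorem~\ref{thm:padic} requires.
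\end{remark}

\begin{remark}
Our Smith theory argument needs a finite dimensional $\uE G$. By (B), this is automatic for groups of type FP$_\infty$ in $\mathbf H\mathfrak F$. We do not know whether finite rational cohomological dimension would suffice in Theorem~\ref{thm:Brown}.
\end{remark}

\begin{thebibliography}{OAI}

\bibitem[BS]{BS} P. Balmer and M. Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra {\bf 236}, 819--834 (2001).

\bibitem[Ba]{Bass} H. Bass, \emph{Euler characteristics and characters of discrete groups}, Invent. Math. {\bf 35}, 155--196 (1976).

\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. {\bf 129}, 445--470 (1997).

\bibitem[Bro]{Broue} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. {\bf 93}, 401--408 (1985).

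\bibitem[Br1]{Br1} K. S. Brown, \emph{Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra {\bf 24}, 103--121 (1982).

\bibitem[Br2]{Br2} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics {\bf 87}, Springer, 1982.

\bibitem[Br3]{Br3} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra {\bf 44}, 45--75 (1987).

\bibitem[CM]{CM} I. Chatterji and G. Mislin, \emph{Hattori--Stallings trace and Euler characteristics for groups}, in Geometric and cohomological methods in group theory, London Math. Soc. Lecture Note Ser. {\bf 358}, Cambridge University Press, 2009. arXiv:0910.4419.

\bibitem[CG]{CG} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology {\bf 25}, 189--215 (1986).

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. {\bf 10}, 354--360 (1959).

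\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter Studies in Mathematics {\bf 8}, 1987.

\bibitem[Kr]{Kr} P. H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra {\bf 90}, 55--67 (1993).

\bibitem[KM]{KM} P. H. Kropholler and G. Mislin, \emph{Groups acting on finite dimensional spaces with finite stabilizers}, Comment. Math. Helv. {\bf 73}, 122--136 (1998).

\bibitem[Le]{Le} I. J. Leary, \emph{On finite subgroups of groups of type VF}, Geom. Topol. {\bf 9}, 1953--1976 (2005).

\bibitem[LN1]{LN} I. J. Leary and B. E. A. Nucinkis, \emph{Some groups of type VF}, Invent. Math. {\bf 151}, 135--165 (2003).

\bibitem[LN2]{LN2} I. J. Leary and B. E. A. Nucinkis, \emph{On groups acting on contractible spaces with stabilizers of prime-power order}, J. Group Theory {\bf 13}, 769--777 (2010).

\bibitem[Li]{Lin} P. A. Linnell, \emph{Decomposition of augmentation ideals and relation modules}, Proc. London Math. Soc. (3) {\bf 47}, 83--127 (1983).

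\bibitem[OAI]{OAI} OpenAI, \emph{The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture}, preprint, 24 September 2026, github.com/openai/math.

\bibitem[WW]{WW} B.-L. Wang and H. Wang, \emph{Localized index and $L^2$-Lefschetz fixed-point formula for orbifolds}, J. Differential Geom. {\bf 102}, 285--349 (2016).

\bibitem[Za]{Zal} A. E. Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math. Dokl. {\bf 13}, 449--452 (1972).

\end{thebibliography}
\end{document}
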